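# A solvable test bench for graph neural networks in high-energy particle physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph neural networks (GNNs) have been observed to classify collision events slightly better than fully-connected networks (DNNs) with the same inputs. The gain has been attributed to physical edge weights and to repeated graph convolutions. In this paper we prove that each ingredient can make the difference between perfect classification and guessing. For every $k\ge2$ we construct a task on jets with $O(kN)$ constituents. A GNN with invariant-mass edge weights, $k$ convolutions, and embedding dimension six reaches a ROC-AUC of one. A GNN with $k-1$ convolutions stays at $1/2+o(1)$ if its embedding dimension is $o(\sqrt{N/\ln N})$. Polynomial lower bounds also hold for unweighted GNNs and for DNNs that receive all pairwise masses and distances. The bounds allow arbitrary real parameters and exact arithmetic. They rest on a round-preserving conversion of real-valued message passing into an exchange of few bits.

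**Keywords:** Graph Neural Networks · Deep Neural Networks · High-Energy Particle Physics · Communication Complexity

## 1 Introduction

Many successful classifiers at the Large Hadron Collider treat a jet or an event as a set of particles that exchange information over several layers [1, 2]. Their success is usually established by training competing models on simulated data. Such a comparison leaves open whether the weaker model could have done better with other parameters.

Pfeffer et al. [3] compared GNNs built from GraphConv operations [4] with DNNs, controlling both the input information and the number of trainable parameters (TPs). For top quark pairs produced with a bottom quark pair, they found an area under the ROC curve (AUC) of 0.8546 for their best GNN and 0.8388 for a DNN of comparable effective size. Their study suggests three statements:

- Additional convolutions provide a gain that a larger embedding space does not.
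- This gain requires a distance-like edge weight, such as the invariant mass.
- A DNN of comparable size does not reproduce it from the same inputs.

They expect the effect to be largest for hierarchical data. We prove all three statements for one explicit family of hierarchical tasks and every $k\ge2$. The gap in AUC tends to $1/2$, the full distance between guessing and perfect separation.

The closest theoretical results count the bits that a network can transmit. This gives depth–width tradeoffs for GNNs [5, 6]. Combined with pointer chasing [7] or related tasks, it gives depth lower bounds for low-rank attention, state-space models, and decoder transformers [8–10]. These arguments assume bounded precision or memory. They do not apply to real-valued networks, where a single number can encode a whole event.

Several bounds avoid this assumption. The method of Ref. [11] pays for every ReLU unit, and a GNN evaluates at least one per particle. Counting arguments cover one-layer transformers [12] and recurrent or linear-attention models [13], and give inexpressibility results for deep transformers [14]. A width bound for GNNs with maximum aggregation is given in Ref. [15]. Zweig and Bruna [16] separate pairwise networks from networks with a single pooling step, for analytic activations, and name repeated equivariant layers as a natural extension.

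To our knowledge, no earlier result separates $k$ sum-aggregation layers of constant width from $k-1$ layers of polynomial width, for all $k$, on complete graphs and at unlimited precision. Our main tool, Lemma 3, extends the one-round compression of Kremer, Nisan, and Ron [17] to real messages that depend on each other over many rounds.

Section 2 defines the task and Section 3 the networks. Section 4 contains the result and its proof. Section 5 gives a summary and states the limitations.

## 2 Neural network task

### 2.1 Event kinematics

Fix integers $k,N\ge2$, write $[N]=\{0,\dots,N-1\}$, and set
$$\Delta=\frac1{k+1},\qquad \tau=\tan\frac\Delta2,\qquad \epsilon=\frac1{128N^2},\qquad h=\frac{\epsilon\Delta}2 .$$
An event is a wide jet of massless particles at pseudorapidity $\eta=0$. It consists of narrow subjets $J_{-1},J_0,\dots,J_k$, where $J_t$ has its axis at azimuth $t\Delta$. Energies are given in an arbitrary unit. The mass and distance of a pair are
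$$m_{ij}=2\sqrt{E_iE_j}\,\sin\frac{|\phi_i-\phi_j|}2,\qquad \Delta R_{ij}=|\phi_i-\phi_j|. \tag{1}$$
A particle in $J_t$ with $t\ge0$ is specified by two integers, an *address* $u$ and a *pointer* $v$, through
$$E=e^{\epsilon(v-u)},\qquad \phi=t\Delta-\epsilon\tau(u+v). \tag{2}$$

### 2.2 Sample definition

The following quantities are drawn independently and uniformly:

- a starting address $p_0\in[N]$;
- maps $f_1,\dots,f_{k-1}:[N]\to[N]$ and $F:[2N]\to\{0,1\}$;
- bits $b_w,b'_w$ for $w=1,\dots,N$.

They determine the $N_{\rm obj}=(k+5)N+1$ particles listed in Table 1. Each particle belongs to one of $k+5$ classes.

**Table 1.** Particle content of an event. Particles in $J_{-1}$ have $E=1$, and $\psi_w=-\Delta+5wh$.

| Subjet | Particles | Class |
|---|---|---|
| $J_0$ | the seed, $(u,v)=(0,p_0)$ | $0$ |
| $J_t$, $0<t<k$ | $(u,f_t(u))$ for $u\in[N]$ | $t$ |
| $J_k$ | $(u,0)$ for $u\in[2N]$ | $k$ if $F(u)=1$, else NA |
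| $J_{-1}$ | a probe at each $\phi=\psi_w+h$ | PRB if $b_w=1$, else NA |
| $J_{-1}$ | a central source at each $\phi=\psi_w$ | CEN if $b'_w=1$, else NA |
| $J_{-1}$ | outer sources at each $\phi=\psi_w\pm2h$ | OUT if $b'_w=1$, else NA |

Since $\tau\le\Delta$, particles lie within $2N\epsilon\Delta$ of their axis for $t\ge0$, and within $3N\epsilon\Delta$ for $t=-1$. The subjets therefore occupy disjoint, ordered ranges of $\phi$.

### 2.3 Task definition

Let
$$p_t=f_t(p_{t-1}),\qquad c=\sum_{w=1}^N b_wb'_w,\qquad Y=F(p_{k-1}+c). \tag{3}$$
An event is signal if $Y=1$ and background otherwise. Both have probability $1/2$.

Lemma 1 below gives this rule a kinematic meaning. Starting from the seed, one repeatedly selects the particle in the next subjet that forms a prescribed invariant mass with the current one. The last mass window is shifted by the number $c$ of local coincidences in $J_{-1}$.

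We use the population AUC, with ties counted as one half. Every score $\hat y$ satisfies
$$\mathrm{AUC}-\tfrac12\le2\max_\theta\Big(P\big[\mathbf 1(\hat y>\theta)=Y\big]-\tfrac12\Big). \tag{4}$$
To see this, let $G_y(\theta)$ be the mean of the efficiencies of the cuts $\hat y>\theta$ and $\hat y\ge\theta$, given $Y=y$. Averaging $G_1-G_0$ over the background distribution of the score gives $\mathrm{AUC}-1/2$. For some cut, the signal and background efficiencies thus differ by at least this amount. Its accuracy exceeds $1/2$ by half that difference. There are finitely many events, so the cut can be taken to be strict.

## 3 Neural networks under study

### 3.1 Architectures

The particles are the nodes of a complete graph with edge weights $\omega_{ij}$. Starting from the features $\mathbf a_i^{(0)}=\mathbf x_i$, a GNN with $K\ge1$ convolutions computes
$$\mathbf a_i^{(\ell)}=\Phi_\ell\Big(\mathbf a_i^{(\ell-1)},\sum_{j\ne i}\omega_{ij}W_\ell\,\mathbf a_j^{(\ell-1)}\Big),\qquad
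\hat y=\Psi\Big(\frac1{N_{\rm obj}}\sum_iW_{K+1}\mathbf a_i^{(K)}\Big). \tag{5}$$
The matrices $W_\ell$ have at most $n$ rows. The maps $\Phi_\ell$ and $\Psi$ are ReLU networks with at most $L\ge1$ hidden layers of at most $s$ units each, and an affine output. All parameters are arbitrary real numbers and may depend on $k$ and $N$. A final sigmoid does not affect the AUC and is omitted.

The GraphConv model of Ref. [3] is the case $L=1$, $s=n$, with affine $\Psi$ and
$$\Phi_\ell(\mathbf a,\mathbf z)=[W'_\ell\mathbf a+\mathbf z+\mathbf w_\ell]_+,$$
where $[\cdot]_+$ denotes the ReLU. Our construction uses only this case. The lower bounds hold for all models of Eq. (5).

A DNN is a fully-connected ReLU network with at most $L$ hidden layers of at most $s$ units each. For a DNN, $n$ denotes the size of the first hidden layer.

### 3.2 Presentation of the feature space

Following Ref. [3], $\mathbf x_i$ contains $m,E,p_{\rm T},\phi,\eta$, a b-tagging value (here zero), and the one-hot encoded class. Its dimension is $k+11$. We consider the edge weights $m$, $\Delta R$, $m^2$, $\Delta R^2$, and the constants *one* and *zero*.

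The DNN receives all $\mathbf x_i$, all $m_{ij}$, and all $\Delta R_{ij}$. The seed comes first. The other particles may be ordered by any rule that does not refer to the seed, for example by class and then by $p_{\rm T}$.

## 4 Results

Let $\lambda=\ln(NkKLs)$, with $K=1$ for a DNN.

**Theorem.** *There is an absolute constant $\kappa$ such that the following holds for all $k,N\ge2$.*

*(a) A GraphConv model with $\omega=m$, $K=k$, $n=6$, and $90k+67$ TPs has $\mathrm{AUC}=1$. Its parameters are bounded by a polynomial in $k$ and $N$.*

*(b) Every GNN with $K\le k-1$ and any of the six edge weights has*
$$\mathrm{AUC}\le\frac12+\kappa\Big(\frac{k^7n^2L\lambda}{N}\Big)^{1/2}.$$

*(c) Every GNN with any $K$ and with edge weights one, zero, $m^2$, or $\Delta R^2$ has*
$$\mathrm{AUC}\le\frac12+\kappa\Big(\frac{K^3n^2L\lambda}{N}\Big)^{1/4}.$$

*(d) Every DNN has*
$$\mathrm{AUC}\le\frac12+\kappa\Big(\frac{k\,nL\lambda}{N}\Big)^{1/2}.$$

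Table 2 lists the consequences for large $N$.

**Table 2.** Required sizes for fixed $k$, $K$, $L$, and $s$ at most polynomial in $N$.

| Model | AUC | Size |
|---|---|---|
| $k$ convolutions, $\omega=m$ | $1$ | $n=6$ suffices |
| $k-1$ convolutions, $\omega=m$ | $\ge0.51$ | $n=\Omega(\sqrt{N/\ln N})$ |
| any fixed number of unweighted convolutions | $\ge0.51$ | $n=\Omega(\sqrt{N/\ln N})$ |
| DNN with all pair features | $\ge0.51$ | $n=\Omega(N/\ln N)$ |

### 4.1 A graph neural network that solves the task

Set $M=2\sin(\Delta/2)$ and $M'=2\sin(1/2)$. Let $q_j=1$ for class OUT, $q_j=-2\cos h$ for class CEN, and $q_j=0$ otherwise.

**Lemma 1.** *In every event:*

1. *If $j\in J_{t-1}$ and $i\in J_t$ with $1\le t\le k$, then $|m_{ij}/M-1-\epsilon(v_j-u_i)|\le\epsilon/8$.*
2. *If $j\in J_{-1}$ and $i\in J_k$, then $|m_{ij}/M'-1|\le1/(32N)$.*
3. *If $i$ is probe number $w$, then $\sum_{j\neq i}m_{ij}q_j=4b'_w\sin(h/2)$.*

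*Proof.* 1. Put $\zeta=\epsilon(v_j-u_j+v_i-u_i)/2$ and $\zeta'=\epsilon(u_j+v_j-u_i-v_i)/2$. Equations (1) and (2) give
$$\frac{m_{ij}}M=e^{\zeta}\Big(\cos\tau\zeta'+\frac{\sin\tau\zeta'}\tau\Big),\qquad \zeta+\zeta'=\epsilon(v_j-u_i).$$
Both $|\zeta|$ and $|\zeta'|$ are at most $\delta=2\epsilon N\le1/4$. The two factors differ from $1+\zeta$ and $1+\zeta'$ by at most $\delta^2$ each. Their product therefore differs from $1+\zeta+\zeta'$ by at most $\delta^2+2\delta^2(1+\delta)+\delta^4\le4\delta^2=\epsilon/8$.

2. We have $\sqrt{E_iE_j}\in[1-\epsilon N,1]$. Since $5\Delta\le2$, we also have $\phi_i-\phi_j\in[1-2\epsilon N,1]$. Hence
$$1\ge m_{ij}/M'\ge1-\epsilon N-\epsilon N/\sin(1/2)\ge1-4\epsilon N.$$

3. An active triple of sources centered at distance $x\ge2h$ contributes
$$2\big[\sin(x/2-h)+\sin(x/2+h)-2\cos h\,\sin(x/2)\big]=0.$$
This covers all triples except number $w$. If active, that triple contributes
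$$2\big[\sin(3h/2)+\sin(h/2)-2\cos h\,\sin(h/2)\big]=4\sin(h/2).\qquad∎$$

*Proof of (a).* The window function
$$\mathrm{win}(x)=2\big([x+\tfrac34]_+-[x+\tfrac14]_+-[x-\tfrac14]_++[x-\tfrac34]_+\big)$$
equals one for $|x|\le1/4$ and zero for $|x|\ge3/4$. Number the classes by $1,\dots,k+5$, with class $t$ receiving the number $t+1$. Let $\gamma_i$ be the class number of particle $i$, and let $\Lambda$ be a large constant.

Every function of the class is linear in the one-hot features. The first convolution can therefore store $\gamma_i$ in one channel, and in a second channel
$$c_i=\Big[\frac{\sum_{j\ne i}m_{ij}q_j}{4\sin(h/2)}-\Lambda\,\mathbf 1(i\text{ is not of class PRB})\Big]_+ .$$
By Lemma 1, $c_i=b_wb'_w$ on probe $w$, and $c_i=0$ on all other particles. Later convolutions copy both channels.

Let $\sigma_i^{(0)}$ indicate the seed. In convolution $t$, the remaining four channels hold the four ReLU terms of
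$$\sigma_i^{(t)}=\mathrm{win}\big(X_i^{(t)}+\Lambda(\gamma_i-t-1)\big),$$
$$X_i^{(t)}=\frac1\epsilon\Big(\sum_{j\ne i}\frac{m_{ij}}M\sigma_j^{(t-1)}-1\Big)+\mathbf 1(t=k)\sum_{j\ne i}\frac{m_{ij}}{M'}c_j .$$
This is a GraphConv operation: $\sigma^{(t-1)}$ is linear in the previous channels, and $c_j$ is available at $t=k\ge2$. All terms are polynomially bounded. A polynomially large $\Lambda$ thus suffices for $c_i$ and forces $\sigma^{(t)}_i=0$ outside class $t$.

Suppose that $\sigma^{(t-1)}$ indicates a single particle of $J_{t-1}$, with pointer $p_{t-1}$. By Lemma 1, every $i\in J_t$ satisfies
$$\big|X_i^{(t)}-\big(p_{t-1}+\mathbf 1(t=k)\,c-u_i\big)\big|\le\tfrac18+\tfrac1{32}<\tfrac14 .$$
For $t<k$, $\sigma^{(t)}$ therefore indicates exactly the particle with address $p_{t-1}$, whose pointer is $p_t$. For $t=k$ we obtain $\sum_i\sigma_i^{(k)}=F(p_{k-1}+c)=Y$. A linear readout of the mean gives $\hat y=Y$.

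The number of TPs is $6(2(k+11)+1)+78(k-1)+7=90k+67$. ∎

### 4.2 From real-valued messages to bits

A *test of type $(L,S,g)$* on $\mathbb R^D$ has $L$ stages. Each stage evaluates the signs of at most $S$ polynomials of degree at most $g$ at a point $z$. The polynomials may depend on the signs found in earlier stages. The outcome $T(z)$ is the list of all signs.

We use Warren's bound [18] in the form given in Ref. [19]: any $S\ge D$ real polynomials of degree at most $g\geq1$ in $D$ variables take at most $(8egS/D)^D$ sign patterns in $\{-,0,+\}^S$. The next lemma combines it with Dudley's packing argument [20] and the layerwise counting of Ref. [21].

**Lemma 2.** *Let $T$ be drawn from any distribution on finitely many tests of type $(L,S,g)$, and let $0<\xi<1$. There is a set $\mathcal Z\subset\mathbb R^D$ with*
$$\ln|\mathcal Z|\le2DL\ln(66gSL/\xi)$$
*such that every $z$ has a representative $z'\in\mathcal Z$ with $P[T(z)\ne T(z')]\le\xi$.*

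*Proof.* Take a maximal set $\mathcal Z$ in which any two distinct points have different outcomes with probability above $\xi$. It is finite, and by maximality every $z$ has a representative in it. Put $x=\ln|\mathcal Z|/(DL)$. We may assume $x\ge1$.

Draw $I=\lceil2\ln|\mathcal Z|/\xi\rceil$ independent tests, so that $D\le I\le3xDL/\xi$. The expected number of pairs in $\mathcal Z$ that none of them distinguishes is at most $\frac12|\mathcal Z|^2e^{-\xi I}<1$. Hence some choice of $I$ tests distinguishes all pairs.

Run these tests together. Points with the same earlier signs face the same polynomials in the next stage, at most $IS$ in number. Each stage therefore multiplies the number of outcomes by at most $(8egIS/D)^D$. This gives
$$e^x\le8egIS/D\le66\,gSL\,x/\xi.$$
The claim follows from $x\le e^{x/2}$. ∎

We now divide an event between two parties, Alice and Bob, who hold independent inputs. In each *round* of a deterministic protocol, both simultaneously send a bit string of prescribed length. Each string depends on the sender's input and on the transcript of the earlier rounds. Fixing a transcript imposes separate conditions on the two inputs, so they remain independent given the transcript.

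A fixed partition of the nodes into $V_A$ and $V_B$ is a *split of rank $r\geq 1$* if the following holds. The features and edge weights within each side depend only on that side's input, and
$$\omega_{ij}=\sum_{\rho=1}^r\alpha_{i\rho}\beta_{j\rho}\qquad(i\in V_A,\ j\in V_B),$$
where Alice's input determines $\alpha$ and Bob's input determines $\beta$.

**Lemma 3.** *For every split of rank $r$, every GNN, and every threshold $\theta$, there is a protocol with $K+1$ rounds and $O(K^3r^2n^2L\lambda)$ bits in which Alice outputs $\mathbf 1(\hat y>\theta)$ with probability at least $1-1/N$.*

*Proof.* We make no attempt to round the real messages. Instead, each party learns which of its own ReLU units are active. Put $R=K+1$.

*Real messages.* In convolution $\ell$, the two sides affect each other only through the vectors
$$A_\ell=\Big(\sum_{i\in V_A}\alpha_{i\rho}W_\ell\mathbf a_i^{(\ell-1)}\Big)_{\rho\le r},\qquad
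B_\ell=\Big(\sum_{j\in V_B}\beta_{j\rho}W_\ell\mathbf a_j^{(\ell-1)}\Big)_{\rho\le r}$$
in $\mathbb R^{rn}$. We count the readout as step $R$. Its messages $A_R$ and $B_R$ are the two partial sums in Eq. (5), padded with zeros.

*Coefficient matrices.* Assign a state, active or inactive, to each of Alice's units in the steps before $\ell$. Replace active units by the identity and inactive units by zero. Her attributes $\mathbf a_i^{(\ell-1)}$ then become affine functions of $B_1,\dots,B_{\ell-1}$. Doing the same for Bob gives
$$A_\ell=P_\ell\,(1,B_1,\dots,B_{\ell-1})^{\mathsf T},\qquad B_\ell=Q_\ell\,(1,A_1,\dots,A_{\ell-1})^{\mathsf T}. \tag{6}$$
The matrix $P_\ell$ is determined by Alice's input and states, and $Q_\ell$ by Bob's. If the assigned states are the true ones, Eq. (6) yields the true messages. Each party's matrices have at most $D=(Rrn)^2$ entries in total.

*Tests.* Fix Alice's input and her states before step $\ell$. Regard the entries of $Q_1,\dots,Q_\ell$ as an unknown point $z\in\mathbb R^D$. By induction in Eq. (6), the components of $B_1,\dots,B_\ell$ are polynomials in $z$ of degree at most $\ell$, with coefficients known to Alice.

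The same then holds for the inputs of $\Phi_\ell$ at all her nodes. It also holds for the arguments of the units in each hidden layer of $\Phi_\ell$, once the states in the preceding layers are fixed. Her states in step $\ell$ are thus given by a test of type $(L+1,\,sN_{\rm obj},\,R)$ applied to $z$. In step $R$ the test evaluates $\Psi$, and its last stage is the sign of $\hat y-\theta$. Bob has corresponding tests on the entries of the $P_\ell$.

*Protocol.* Before round $\ell$, each party has recorded states for its units in all earlier steps. Correct or not, these are functions of its own input and the transcript. They define its matrices and its next test.

Both parties know the distribution of Alice's test given the transcript. They apply Lemma 2 to this distribution with $\xi=1/(2RN)$, using a rule agreed in advance. Bob sends the index of the representative $z'$ of his point $z$. Alice runs her test at $z'$ and records the outcome. Simultaneously, the same is done with the roles exchanged. In round $R$ only Bob needs to send.

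*Error and length.* Given the transcript, Alice's test is independent of Bob's point. Her outcomes at $z$ and $z'$ therefore differ with probability at most $\xi$, and the same holds for Bob. With probability at least $1-2R\xi=1-1/N$, no such difference occurs in any round. In that case induction on $\ell$ shows that all recorded states are the true ones, and Alice's last sign is that of $\hat y-\theta$.

There are at most $2R$ messages of $O(DL\lambda)$ bits each. ∎

### 4.3 Graph neural networks with fewer convolutions

We need a standard consequence of Pinsker's inequality. Let $f$ be a table of independent uniform entries and $U$ a discrete random variable. Let $d_u(U)$ be the total variation distance between the law of $f(u)$ given $U$ and the uniform law. With mutual information and entropy in natural units,
$$\sum_u\mathbb E\,d_u(U)^2\le\frac12\sum_uI(f(u);U)\le\frac12I(f;U)\le\frac12H(U). \tag{7}$$

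The next lemma is a version of the pointer-chasing bound of Nisan and Wigderson [7]. We prove it because we need simultaneous rounds and small advantages.

**Lemma 4.** *Let $p_0,f_1,\dots,f_{k-1}$ be as above, and let $f_k:[N]\to\{0,1\}$ be uniform and independent of them. Suppose that $p_0,f_1,\dots,f_k$ are held alternately by the two parties, with Bob holding $f_k$. After $k$ rounds with $C$ bits in total, Alice guesses $p_k=f_k(p_{k-1})$ with probability at most*
$$\frac12+k\nu,\qquad \nu=\sqrt{\frac{C\ln2+k\ln N}{2N}} .$$

*Proof.* Let $U_t$ consist of the transcript of the first $t$ rounds and of $p_0,\dots,p_{t-1}$. Let $\delta_t$ be the expected total variation distance between the law of $p_t$ given $U_t$ and the uniform law. We show by induction that the inputs are independent given $U_t$ and that $\delta_t\le t\nu$. Both statements hold for $t=0$.

In round $t+1$, let $\mu$ be the message of the holder of $f_{t+1}$, and $\mu'$ the other message. Given $U_t$, the pair $(f_{t+1},\mu)$ is a function of one input, and $(p_t,\mu')$ is a function of the other. Conditioning on $U_{t+1}=(U_t,\mu,\mu',p_t)$ therefore preserves independence. Moreover, the law of $f_{t+1}$ given $U_{t+1}$ equals its law given $(U_t,\mu)$. With $d_u$ referring to $f_{t+1}$,
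$$\delta_{t+1}=\mathbb E\,d_{p_t}(U_t,\mu)\le\delta_t+\frac1N\sum_u\mathbb E\,d_u(U_t,\mu)\le\delta_t+\nu .$$
The first inequality replaces $p_t$ by a uniform address. It uses $0\le d_u\le1$ and the independence of $p_t$ and $\mu$ given $U_t$. The second uses the Cauchy–Schwarz inequality, Eq. (7), and $H(U_t,\mu)\le C\ln2+k\ln N$.

Given $U_k$, the bit $p_k$ is a function of Bob's input and is independent of Alice's guess. She succeeds with probability at most $1/2+\delta_k$. ∎

*Proof of (b).* Condition on $b$ and $b'$, and put $f_k(u)=F(u+c)$, so that $Y=p_k$. Give Bob the subjets $J_t$ with $t\ge0$ and $k-t$ even. Give Alice the rest.

For a particle $i$ of Alice, the sign of $\phi_i-\phi_j$ is constant as $j$ runs over one of Bob's subjets. On that subjet, with this sign,
$$m_{ij}=\pm2\sqrt{E_iE_j}\Big(\sin\frac{\phi_i}2\cos\frac{\phi_j}2-\cos\frac{\phi_i}2\sin\frac{\phi_j}2\Big),\qquad \Delta R_{ij}=\pm(\phi_i-\phi_j). \tag{8}$$
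Each of Bob's subjets contributes two products, so the split has rank at most $k+2\le2k$. The other four edge weights have rank at most three for every partition, because
$$m_{ij}^2=2E_iE_j(1-\cos\phi_i\cos\phi_j-\sin\phi_i\sin\phi_j),\qquad \Delta R_{ij}^2=\phi_i^2-2\phi_i\phi_j+\phi_j^2. \tag{9}$$

Lemma 3 gives a protocol with $K+1\le k$ rounds and $C=O(k^5n^2L\lambda)$ bits. We pad it with empty rounds if necessary. By Lemma 4, every cut on $\hat y$ has accuracy at most $1/2+k\nu+1/N$. Averaging over $b,b'$ and applying Eq. (4) proves (b). ∎

### 4.4 Graph neural networks without a distance measure

*Proof of (c).* Condition on $p_0$, all $f_t$, and $F$. Give Alice the probes and Bob all other particles, so that their inputs are $b$ and $b'$. By Eq. (9) the split has rank at most three. For any cut on $\hat y$, Lemma 3 gives a protocol with $C=O(K^3n^2L\lambda)$ bits.

Write its output as a sign $\Pi=(-1)^{\rm output}$. The protocol may depend on the conditioned variables. We bound its correlation with the label by a Fourier version of the discrepancy argument for inner products [22].

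Expand $G=(-1)^F$ on the cyclic group of order $2N$:
$$G(u)=\sum_\vartheta\hat G(\vartheta)e^{i\vartheta u},\qquad \vartheta\in\tfrac\pi N\mathbb Z\cap(-\pi,\pi].$$
Parseval's identity gives $\sum|\hat G(\vartheta)|\le\sqrt{2N}$. Write $G=G_{\rm lo}+G_{\rm hi}$, where $G_{\rm lo}$ contains the frequencies with
$$|\vartheta|<\vartheta_0=\sqrt{32\,(C+\ln 2N)/N}.$$

*Low frequencies.* There are at most $2N\vartheta_0/\pi+1$ of them. The values of $G$ are independent uniform signs, so its Fourier coefficients are uncorrelated and have mean square $1/(2N)$. Since $p_{k-1}+c$ is independent of $F$, the average over all variables obeys
$$\big|\mathbb E\,\Pi\,G_{\rm lo}(p_{k-1}+c)\big|\le\big(\mathbb E\,|G_{\rm lo}(p_{k-1}+c)|^2\big)^{1/2}\le\Big(\frac{\vartheta_0}\pi+\frac1{2N}\Big)^{1/2}.$$

*High frequencies.* Keep the conditioned variables fixed. Then $\Pi$ is a sum of at most $2^C$ products $\chi(b)\chi'(b')$ with $|\chi|,|\chi'|\le1$, one for each transcript. The matrix with entries $e^{i\vartheta c}$, indexed by $b$ and $b'$, is the $N$-th tensor power of
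$$\begin{pmatrix}1&1\\1&e^{i\vartheta}\end{pmatrix},$$
whose operator norm is $2\cos(\vartheta/4)$. Hence
$$\big|\mathbb E\,\chi(b)\chi'(b')e^{i\vartheta c}\big|\le\cos^N(\vartheta/4)\le e^{-N\vartheta^2/32}.$$
Summing over transcripts and high frequencies gives
$$\big|\mathbb E\,\Pi\,G_{\rm hi}(p_{k-1}+c)\big|\le2^C\sqrt{2N}\,e^{-N\vartheta_0^2/32}\le(2N)^{-1/2}.$$

Together, the two estimates give $\mathbb E\,\Pi\,(-1)^Y=O\big(((C+\ln N)/N)^{1/4}\big)$. The accuracy of the cut exceeds $1/2$ by at most half of this correlation plus $1/N$. Equation (4) proves (c). ∎

The weights $m$ and $m^2$ carry the same information about each pair, yet (a) holds for one and (c) for the other. The difference is that $m^2$ factorizes across every partition, whereas $m$ can resolve nearby particles as in Lemma 1.

### 4.5 Fully-connected networks with the same information

This part needs only one message. It is an average-case variant of the argument in Ref. [12].

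*Proof of (d).* By Eq. (8), the arguments of the first hidden layer have the form
$$\mathbf y(p_0)+\mathbf z_0+\sqrt{E_0}\sin\frac{\phi_0}2\,\mathbf z_1+\sqrt{E_0}\cos\frac{\phi_0}2\,\mathbf z_2+\phi_0\,\mathbf z_3 .$$
Here $E_0$, $\phi_0$, and $\mathbf y$ depend only on the seed, while $z=(\mathbf z_0,\dots,\mathbf z_3)\in\mathbb R^{4n}$ depends only on the other particles. A cut on $\hat y$ is thus decided by a test of type $(L+1,s,1)$ on $z$, determined by $p_0$.

Apply Lemma 2 with $\xi=1/N$. The representative $z'$ has $\ln|\mathcal Z|=O(nL\lambda)$ as an upper bound on its entropy. Together with $p_0$, it determines the decision except with probability $1/N$.

Condition on $b$, $b'$, and $f_1,\dots,f_{k-1}$, and let $\pi_u$ be the conditional probability that $p_{k-1}=u$. The pair $(F,z')$ is independent of $p_0$. By Eq. (7), applied to $F$, any guess based on $p_0$ and $z'$ has an accuracy exceeding $1/2$ by at most
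$$\sum_u\pi_u\,\mathbb E\,d_{u+c}(z')\le\Big(\tfrac12\ln|\mathcal Z|\sum_u\pi_u^2\Big)^{1/2}.$$

The mean of $\sum_u\pi_u^2$ is the probability that two independent starting addresses lead to the same $p_{k-1}$. They agree initially with probability $1/N$. While distinct, they merge with probability $1/N$ at each of the $k-1$ steps. This mean is therefore at most $k/N$. Jensen's inequality and Eq. (4) prove (d). ∎

For fixed $k$, the resulting width bound is sharp up to the logarithm. Order the particles by subjet and then by address, or by $\phi$ within $J_{-1}$. Every pointer and every bit is then an affine function of the inputs.

For integer $x$ and $0\le v\le N$, the expression $[v+Nx]_+-[Nx]_+$ equals $v\,\mathbf 1(x\ge0)$. Subtracting its values at $x=p-u$ and $x=p-u-1$ gives $v\,\mathbf 1(p=u)$. One hidden layer thus performs a table lookup with four units per entry. The first layer also computes $c=\sum_w[b_w+b'_w-1]_+$, and data needed later are copied forward. A DNN with $k$ hidden layers of width $O(kN)$ therefore solves the task exactly. On this task the DNN has all the information it needs, and its disadvantage is one of size.

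## 5 Summary

We have constructed a benchmark on which the advantages suggested by Ref. [3] can be proved. A GraphConv model with invariant-mass edge weights and $90k+67$ TPs classifies every event correctly, at every multiplicity. Removing one convolution, removing the edge weights, or passing to a DNN with the same inputs drives the best attainable AUC to $1/2$, unless the model grows polynomially with the multiplicity. The bounds cover all real parameter values, and hence every training procedure and sample size. Lemma 3 is not specific to this task: it transfers round lower bounds for independent inputs to real-valued ReLU message passing across any split of low rank.

The result has definite limits:

- The task is constructed and requires a mass resolution of order $N^{-2}$. The bounds are asymptotic and say nothing quantitative about events with ten objects. We do not claim a higher AUC on the simulated samples of Ref. [3].
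- Part (a) shows that suitable parameters exist. It does not show that training finds them.
- The lower bounds do not cover the weight $\Delta R^{-1}$, random edge weights, smooth activations, attention, or learned functions of both ends of an edge.
- We do not know whether $\sqrt{N/\ln N}$ in Table 2 can be improved to a nearly linear bound.
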